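\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mg}{\mathbb{G}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\title{On $\mg$-Solenoids as Projective Limits\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Benedetti and Gambaudo presents a $\mg$-solenoid as a projective limit of branched manifolds whose regions become arbitrarily large and have the homotopy type of a maximal compact subgroup $\Gamma$. We give a short proof for every connected Lie group $\mg$. We choose an atlas first and collapse boxes afterwards, so that the atlas descends to the quotient and the bonding maps flatten whole charts. Voronoi tilings, triangulations of the solenoid and the forcing of borders are not needed. The original definitions also ask the bonding maps to preserve the singular loci. We obtain this together with the homotopy statement when $\dim \mg/\Gamma\le 2$. In higher dimensions we obtain the two properties on the same branched manifolds, but for two different choices of singular locus.
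\end{abstract}

\section{$\mg$-solenoids}

Let $\mg$ be a connected Lie group, $\Gamma$ a maximal compact subgroup, $\pi:\mg\to X=\mg/\Gamma$ the projection, $o=\pi(e)$ and $d=\dim X$. By the Malcev--Iwasawa theorem \cite[Ch.~XV]{Ho}, $\Gamma$ is connected, $X$ is analytically diffeomorphic to $\mr^d$, and $\pi$ is a trivial bundle. Fix left invariant Riemannian metrics on $\mg$ and $X$. The {\it $\mg$-ball} $B_r$ is the preimage of the open ball $B(o,r)\subset X$. It is bounded, $B_r^{-1}=B_r$, and $B_rB_s\subset B_{r+s}$.

A {\it $\mg$-solenoid} is a compact metric space $M$ with a free continuous right action of $\mg$ and an atlas of charts $T_i\times V_i\to M$, $(t,v)\mapsto tv$. Here $T_i\subset M$ is totally disconnected, $V_i\subset \mg$ is open, and the changes of coordinates are locally of the form $(t,v)\mapsto (tg,g^{-1}v)$. This is the definition of \cite{BG} with $v$ replaced by $v^{-1}$. The orbits are called {\it leaves}, and $M$ is {\it minimal} if they are all dense. Suspensions of free $\mz^d$-actions on the Cantor set are standard examples.

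A suitable finite union of compact open subsets of the $T_i$ is a compact totally disconnected set $\Sigma$ with the following properties, which are all we shall use.
\begin{itemize}
\item[(S1)] $M=\Sigma B_{r_0}$ for some $r_0>0$.
\item[(S2)] The map $\Sigma\times\mg\to M$ is a local homeomorphism.
\item[(S3)] If $t$ and $tg$ are in $\Sigma$, then $t'g\in\Sigma$ for all $t'\in \Sigma$ near $t$.
\end{itemize}

\begin{lem}\label{local}
Let $K\subset\mg$ be bounded and $T\subset \Sigma$ clopen.
\begin{itemize}
\item[(a)] The set $\{g\in K: tg\in T\}$ is finite and is a locally constant function of $t\in\Sigma$.
\item[(b)] If the diameter of $T$ is small enough, then $T\times K\to M$ is injective.
\end{itemize}
\end{lem}

\begin{pf}
The set $E=\{(t,g)\in\Sigma\times\ov K: tg\in\Sigma\}$ is compact. If $(t',g')\in E$ is near $(t,g)\in E$, then $t'g\in\Sigma$ by (S3). The points $(t'g,g^{-1}g')$ and $(t'g',e)$ are near $(tg,e)$ and have the same image, so $g'=g$ by (S2). Thus only finitely many $g$ occur in $E$. For each of them, $\{t\in\Sigma:tg\in T\}$ is closed, and it is open by (S3). This gives (a).

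Likewise, only finitely many $h\in KK^{-1}$ satisfy $\Sigma h\cap\Sigma\neq\emptyset$. Each $h\ne e$ moves the points of $\Sigma$ by a distance bounded below, since the action is free. So $Th\cap T=\emptyset$ for all $h\in KK^{-1}\setminus\{e\}$ when $T$ is small, which gives (b).
\end{pf}

\noindent The rest of the paper runs as follows.

\smallskip
\noindent $\bullet$ Section 2 cuts $M$ into boxes whose slices are large and are contractible modulo $\Gamma$ (Proposition \ref{boxes}).

\noindent $\bullet$ Section 3 collapses these boxes (Proposition \ref{quotient}) and deduces the five assertions of \cite[Theorem 4.5]{BG} (Theorem \ref{main}).

\noindent $\bullet$ Section 4 contains two complements on the singular locus. They are not used in the proof of Theorem \ref{main}.

\begin{remark}\label{scope}{\rm
Our conventions differ from those of \cite{BG} on three points.

(i) The polyhedra of \cite{BG} are geodesic. Ours are too when $X$ has constant curvature. In general $X$ has no totally geodesic hypersurface (the complex hyperbolic plane is an example), and we use subanalytic sets instead. See \cite{Ha} for a discussion of this difficulty.

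(ii) As in the proof given in \cite{BG}, the singular locus is the image of the boundaries of the boxes. It may therefore contain points where nothing branches, which the local models of \cite{BG} exclude. Section 4.2 removes such points when $\Sigma$ has no isolated point.

(iii) In \cite{BG} a submersion must send the singular locus into the singular locus. We treat this clause separately, in Theorem \ref{nested}. For $d\le2$ we obtain it together with all five assertions. For $d\geq 3$ we obtain it, on the same spaces and maps, for a smaller singular locus which satisfies every assertion except (4), the one on the homotopy type of the regions. We do not know how to obtain the clause and (4) for a single singular locus when $d\ge3$, and here we fall short of the literal statement of \cite{BG}. There, (4) is deduced from the boxes being convex polyhedra. However, the cells built after the first stage are unions of Voronoi cells, and we do not see why they should be contractible.
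}\end{remark}

\begin{remark}{\rm
Projective limits of branched manifolds go back to Williams \cite{Wi}. The quotient of Section 3 is the one introduced by Anderson and Putnam \cite{AP} for substitution tilings. The proofs in \cite{BBG,BG} apply it to a tower of approximate Voronoi tilings, which must be nested and force their borders. The shortest construction we know is G\"ahler's collaring, extended to homogeneous spaces by Sadun \cite{Sa}. It starts from a face-to-face tiling, and its faces do not grow. More general laminations are treated in \cite{ALM,LR} by first triangulating the lamination, and in \cite{CHL} by coding and transverse Cantor foliations.

Our subdivisions of clopen sets are a form of collaring, close to the decorations of \cite{LR}. Lemma \ref{large} combines the marker argument of Krieger \cite{Kr} with a graph version of the inflation used in \cite{Fo,BBG,BG,ALM}. Lemma \ref{doors} is the classical gluing of simplices along a spanning tree. The simplification comes from the order of the choices in Section 3, which makes any compatibility between the boxes of successive stages unnecessary.
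}\end{remark}

\section{Box decompositions}

\subsection{Polyhedral sets}

A subset of $X$ is {\it polyhedral} if it is bounded and subanalytic. If $X$ has constant curvature, the word may instead mean a bounded finite Boolean combination of half-spaces. Both classes have the following standard properties. For subanalytic sets see \cite{BM} and the triangulation theorem \cite{Hi}.
\begin{itemize}
\item[(P1)] The class is stable under $\mg$, finite unions, differences, closures and interiors. A polyhedral set has finitely many components, and they are polyhedral.
\item[(P2)] Every bounded set lies in a contractible open polyhedral set.
\item[(P3)] Given finitely many polyhedral sets, the closure of their union has a finite triangulation, with polyhedral simplices, in which each given set is a union of open simplices.
\end{itemize}
Simplices will always be open. Suppose that one of the sets in (P3), say $P$, is open and connected. Then its $d$-simplices are dense in it. Since simplices of codimension at least two do not separate a manifold, any two of these $d$-simplices are joined by a {\it chain}: a sequence of $d$-simplices in which consecutive terms $\Delta,\Delta'$ share a $(d-1)$-face $\sigma\subset P$. The set $\Delta\cup\sigma\cup\Delta'$ is open and contractible.

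\subsection{Boxes with large contractible slices}

Let $C\subset\Sigma$ be clopen and nonempty, let $P\subset X$ be open and bounded, and put $W=\pi^{-1}(P)$. The set $CW$ is a {\it box} if $C\times W\to M$ is injective. By (S2) this map is then a homeomorphism onto an open set. The sets $cW$ are the {\it slices} of the box, and the sets $Cw$ are its {\it verticals}.

A {\it box decomposition} is a finite family of disjoint boxes $C_jW_j$ with dense union, where each $P_j=\pi(W_j)$ is connected and polyhedral. The complement $Z$ of the union is its {\it wall set}. By compactness $M=\bigcup_j C_j\ov W_j$. To {\it subdivide} is to partition the $C_j$ into smaller clopen sets. This changes neither the slices nor the wall set, and it lets us make any locally constant function on the $C_j$ constant on each of them.

Identify the leaf of $t\in\Sigma$ with $\mg$ by $g\mapsto tg$. Its slices become the sets $gW_j$ with $tg\in C_j$. By Lemma \ref{local}(a), only finitely many of them meet a given bounded set, and their list is locally constant in $t$. Closures and interiors of unions of slices are taken in the leaf.

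\begin{lem}\label{exist}
$M$ has a box decomposition.
\end{lem}

\begin{pf}
Let $W\supset B_{r_0}$ be the preimage of an open polyhedral set. By Lemma \ref{local}(b), $\Sigma$ has a clopen partition $T_1,\dots,T_m$ such that the $T_aW$ are boxes. They cover $M$. The open sets $T_aW\setminus\bigcup_{b<a}T_b\ov W$ are disjoint. Their union is dense: a nonempty open set meets the one with the least index $a$ for which it meets $T_aW$.

Over $t\in T_a$, this set is $W$ minus the translates $g\ov W$ with $tg\in\bigcup_{b<a}T_b$. It is thus the preimage of an open polyhedral set which is locally constant in $t$. Subdivide and pass to connected components.
\end{pf}

\begin{lem}\label{large}
Given a box decomposition and $r>0$, there is another one in which every $W_j$ contains $B_r$ and whose wall set is contained in the old one.
\end{lem}

\begin{pf}
Call two slices of a leaf {\it adjacent} if the interior of the union of their closures is connected. This makes the slices of each leaf the vertices of a locally finite graph. The graph is connected: take a connected open polyhedral set meeting two given slices, triangulate it compatibly with the slices, and follow a chain. By Lemma \ref{local}(a), the part of the graph within a given number of steps of $cW_j$, with its position relative to $c$, is locally constant in $c$.

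By compactness there is therefore a $k$ such that, for all $j$ and $c\in C_j$, every slice meeting $cB_r$ is within $k$ steps of $cW_j$. By Lemma \ref{local}(b) we may subdivide so that distinct slices of one box are more than $4k$ steps apart.

For $j=1,2,\dots$ in turn, call a slice of the $j$th box a {\it centre} if no centre from an earlier box is within $2k$ steps of it. The centres form clopen subsets of the $C_j$. They are more than $2k$ steps apart, and every slice is within $2k$ steps of one of them. Assign each slice to its nearest centre. Tied centres belong to different boxes, and we choose the one with the least index.

The class of a centre contains all slices within $k$ steps of it. It also contains every shortest path from one of its members to the centre, so it is connected in the graph. Take the interior of the union of the closures of its members as a new slice. The new slices are connected and disjoint, and they contain all the old ones. The one with centre $cW_j$ contains $cB_r$, and its position relative to $c$ is locally constant in $c$. After subdivision they form the required boxes.
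\end{pf}

\begin{lem}\label{doors}
Let $P$ be a connected open polyhedral set. Let $A_0,\dots,A_m$ be disjoint contractible open polyhedral subsets whose union is dense in $P$. Then there is a contractible open polyhedral set $A$ with $\bigcup A_i\subset A\subset P$.
\end{lem}

\begin{pf}
Triangulate compatibly with $P$ and the $A_i$. Every $d$-simplex of $P$ lies in some $A_i$. Start with $A=A_0$. As long as some $A_i$ is left out, a chain provides $d$-simplices $\Delta\subset A$ and $\Delta'\subset A_i$, for an $A_i$ disjoint from $A$, with a common $(d-1)$-face $\sigma\subset P$. This face lies neither in $A$ nor in any unused $A_l$, since these sets are open and disjoint.

Replace $A$ by $A\cup\sigma\cup A_i$. This is the union of the contractible open sets $A$, $\Delta\cup\sigma\cup\Delta'$ and $A_i$. The first and last are disjoint, and the other two intersections are $\Delta$ and $\Delta'$. So the new $A$ is open and contractible, and we can continue.
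\end{pf}

\begin{prop}\label{boxes}
For every $n$ there is a box decomposition in which each $P_j$ is contractible and contains $B(o,n)$.
\end{prop}

\begin{pf}
Let $D\supset B(o,n)$ be as in (P2). Lemmas \ref{exist} and \ref{large} give a box decomposition with $D\subset P_j$ for all $j$. Triangulate each $\ov P_j$ separately, compatibly with $P_j$ and $D$. Apply Lemma \ref{doors} to $D$ and the $d$-simplices of $P_j\setminus D$, and replace $P_j$ by the resulting dense subset.
\end{pf}

\section{$\mg$-branched manifolds}

\subsection{Local models}

Consider finitely many open polyhedral sets $P_\lambda$, called {\it cells}, and sets of labels $\Lambda_1,\dots,\Lambda_m$. Assume that, for each $i$, the cells with labels in $\Lambda_i$ are disjoint and their closures cover $B(o,r)$. The associated {\it branched $\mg$-ball} is the quotient of $B_r\times\{1,\dots,m\}$ by the equivalence relation generated by
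$$(v,i)\approx(v,l)\quad\mbox{if }\pi(v)\in\ov P_\lambda\mbox{ for some }\lambda\in\Lambda_i\cap\Lambda_l .$$
This relation is closed, since it is given by chains of at most $m$ closed conditions. The quotient carries a right $\Gamma$-action and a projection $q$ onto $B_r$. Its {\it singular locus} is the image of the points $(v,i)$ for which $\pi(v)$ lies in no cell with label in $\Lambda_i$. Near any point the cells are cones (up to homeomorphism in the subanalytic case), as in the models of \cite{BG}.

\subsection{Global models}

A {\it $\mg$-branched manifold} is a compact metrizable space $S$ with a $\Gamma$-action and a finite cover by open {\it charts} $O_a$. Each chart is identified equivariantly with a branched $\mg$-ball, with projection $q_a$. On $O_a\cap O_b$ the singular loci must agree, and $s\mapsto q_b(s)q_a(s)^{-1}$ must be locally constant. Changes of charts thus cover left translations, and $S$ inherits the metric of $\mg$. The {\it regions} of $S$ (the $g$-regions of \cite{BG}) are the components of the complement of the singular locus $Sing(S)$.

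A {\it sheet} of radius $\rho$ centered at $s$ is a continuous map $\phi:B_\rho\to O_a$ with $\phi(e)=s$ and $q_a(\phi(g))=q_a(s)g$. We let $inj(S)$ be the supremum of the $\rho$ such that every point is the center of a sheet of radius $\rho$. We let $size(S)$ be the supremum of the $\rho$ such that every region contains an isometric copy of $B_\rho$.

A {\it $\mg$-submersion} is a continuous equivariant surjection $\tau:S'\to S$ which, read in charts, locally covers a left translation. It is {\it strong} if every point has a neighborhood whose image lies in a sheet. In that case all sheets centered at $s'$ are sent to a single germ of sheet centered at $\tau(s')$. On a projective limit under strong $\mg$-submersions, the {\it local $\mg$-action} moves each coordinate along the germ determined in this way by the next coordinate.

\subsection{Collapsing the verticals}

\begin{prop}\label{quotient}
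Let $r\geq r_0$, and let $(T_a)$ be a finite clopen partition of $\Sigma$ such that the $U_a=T_aB_r$ are boxes. Let $(C_jW_j)$ be any box decomposition, with wall set $Z$. After a suitable subdivision, let $p:M\to S$ be the quotient by the equivalence relation generated by
\begin{equation}\label{gen}
cw\sim c'w\qquad (c,c'\in C_j,\ w\in\ov W_j).
\end{equation}
Then the following hold.
\begin{itemize}
\item[(i)] A fiber of $p$ which meets $U_a$ lies in a single vertical of $U_a$.
\item[(ii)] For bounded $K\subset\mg$, the map $K\to S$, $v\mapsto p(tv)$, is a locally constant function of $t\in\Sigma$.
\item[(iii)] $S$ is a $\mg$-branched manifold with charts $p(U_a)$ and projections $q_a(p(tv))=v$. Its singular locus is $p(Z)$, and its regions are the sets $p(C_jW_j)$, which are copies of the $W_j$.
\end{itemize}
\end{prop}

\begin{pf}
(i) By Lemma \ref{local}(a), we can subdivide so that each set $\{g\in\ov W_jB_r: cg\in T_a\}$ is independent of $c\in C_j$. Suppose that $cw=tv$ with $w\in\ov W_j$, $t\in T_a$ and $v\in B_r$. Then $g=wv^{-1}$ belongs to this set. Hence $c'w=(c'g)v\in T_av$ for every $c'\in C_j$. So no identification (\ref{gen}) leads out of a vertical of $U_a$.

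\smallskip
(ii) For $t\in\Sigma$, put
$$\Lambda(t)=\{(j,g): tg\in C_j,\ g\ov W_j\cap K\neq\emptyset\}.$$
This set is finite and locally constant in $t$, and the corresponding sets $g\ov W_j$ cover $K$. Let $v\in K$. Writing $g=vw^{-1}$ in (\ref{gen}), we see that the pair $tv,t'v$ is of the form (\ref{gen}) if and only if
\begin{equation}\label{label}
v\in g\ov W_j\quad\mbox{for some }(j,g)\in\Lambda(t)\cap\Lambda(t').
\end{equation}
In particular $p(tv)=p(t'v)$ for all $v\in K$ when $\Lambda(t)=\Lambda(t')$.

\smallskip
(iii) By (i), $U_a$ is saturated. So $p(U_a)$ is open and is the quotient of $U_a$. Take $K=B_r$, and let $\Lambda_1,\dots,\Lambda_m$ be the values of $\Lambda$ on $T_a$. By (i) and (\ref{label}), $p(U_a)$ is exactly the branched $\mg$-ball with cells $P_{(j,g)}=gP_j$. Its singular locus is $p(Z\cap U_a)$.

The function $q_bq_a^{-1}$ is locally constant on $U_a\cap U_b$ by (S3), hence also on $p(U_a)\cap p(U_b)$. The relation is $\Gamma$-invariant, so $\Gamma$ acts on $S$. The relation is also closed. Indeed, if related pairs converge to $(x,y)$ with $x\in U_a$, then $y\in U_a$ by (i) and the compactness of $T_a$, and we know that the relation is closed over a chart. So $S$ is compact and metrizable.

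Finally, a point of a slice lies in the closure of no other slice. Thus $C_jW_j$ is saturated, and on it $p$ just forgets the factor $C_j$. The sets $p(C_jW_j)$ are therefore disjoint connected open copies of the $W_j$, and their union is $S\setminus p(Z)$.
\end{pf}

\subsection{$\mg$-solenoids as projective limits}

\begin{teo}\label{main}
Let $\mg$ be a connected Lie group and $M$ a $\mg$-solenoid. There are $\mg$-branched manifolds $S_n$ and strong $\mg$-submersions $\tau_n:S_{n+1}\to S_n$ such that:
\begin{enumerate}
\item[(1)] $M$ is homeomorphic to $\varprojlim(S_n,\tau_n)$;
\item[(2)] the local $\mg$-action on the limit extends to a $\mg$-action, and the homeomorphism is a conjugacy;
\item[(3)] $inj(S_n)\geq n$ and $size(S_n)\geq n$;
\item[(4)] every region of $S_n$ has the homotopy type of $\Gamma$;
\item[(5)] if $M$ is minimal, every $S_n$ is connected.
\end{enumerate}
\end{teo}

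\begin{pf}
We construct maps $p_n:M\to S_n$ by induction. Put $r=r_0+n$. Choose a clopen partition $(T_a)$ of $\Sigma$ so fine that:
\begin{itemize}
\item the $T_aB_r$ are boxes (Lemma \ref{local}(b));
\item their verticals have diameter at most $1/n$ (uniform continuity of the action on $\Sigma\times\ov B_r$);
\item if $n>1$, the map $p_{n-1}$ is constant on each of these verticals (Proposition \ref{quotient}(ii)).
\end{itemize}
Let $p_n$ be given by Proposition \ref{quotient}, applied to this partition and to a box decomposition from Proposition \ref{boxes}.

The regions of $S_n$ are copies of the sets $W_j\cong P_j\times\Gamma$. These contain $B_n$, and the $P_j$ are contractible. This gives (4) and the bound on the size. Every $x\in M$ is of the form $tv$ with $v\in B_{r_0}$, and $vB_n\subset B_r$. Hence
\begin{equation}\label{sheet}
g\mapsto p_n(xg),\quad g\in B_n,
\end{equation}
is a sheet centered at $p_n(x)$, which completes (3). A minimal solenoid is the closure of a connected leaf, so it is connected, and (5) follows.

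By Proposition \ref{quotient}(i), $p_n$ is constant on the fibers of $p_{n+1}$. So $p_n=\tau_n\circ p_{n+1}$ for a continuous equivariant surjection $\tau_n$. On a chart $O_a$ of $S_{n+1}$, the third condition above gives
\begin{equation}\label{flat}
\tau_n(s)=p_n\bigl(t\,q_a(s)\bigr)\qquad\mbox{for any }t\in T_a.
\end{equation}
Thus $\tau_n$ factors through $q_a$. Near a point with $q_a(s)=v$, it is the map $v^{-1}q_a$ followed by the sheet (\ref{sheet}) with $x=tv$. So $\tau_n$ is a strong $\mg$-submersion.

The map $p=(p_n):M\to\varprojlim(S_n,\tau_n)$ is continuous. It is injective because the fibers of $p_n$ have diameter at most $1/n$. It is surjective because, for a point $(s_n)$ of the limit, the nonempty compact sets $p_n^{-1}(s_n)$ decrease. This proves (1).

Finally, let $\phi$ be any sheet centered at $p_{n+1}(x)$. By (\ref{flat}), $\tau_n(\phi(g))=p_n(xg)$ on the whole domain of $\phi$. So the local action is $p(x)\cdot g=p(xg)$. This formula defines a global action, for which $p$ is a conjugacy, and (2) follows.
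\end{pf}

\section{Appendices}

\subsection{Nested singular loci}

\begin{teo}\label{nested}
The sequence of Theorem \ref{main} can be chosen so that each $S_n$ has a second structure of $\mg$-branched manifold, with the same charts and sheets, whose singular locus $Sing'(S_n)\subset Sing(S_n)$ satisfies
$$\tau_n(Sing'(S_{n+1}))\subset Sing'(S_n).$$
Assertions (1), (2), (3) and (5) hold for this structure as well. If $d\le2$, the two structures can be taken equal, so that (4) also holds.
\end{teo}

\begin{pf}
In the proof of Proposition \ref{boxes}, obtain the $n$th decomposition by applying Lemma \ref{large} to the $(n-1)$th one, taken before the use of Lemma \ref{doors}. The wall sets $Z'_n$ of these decompositions decrease. Lemma \ref{doors} does not change the closures $\ov W_j$, and the quotient in Proposition \ref{quotient} depends only on these closures. So $p_n(Z'_n)$ is a second singular locus for $S_n$, with larger regions, and
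$$\tau_n(p_{n+1}(Z'_{n+1}))=p_n(Z'_{n+1})\subset p_n(Z'_n).$$

If $d\le1$, connected open subsets of $X$ are contractible, and Lemma \ref{doors} is not needed.

Let $d=2$, and suppose that the $(n-1)$th decomposition has contractible sets $P_j$. For $c\in\Sigma$, view the slices of its leaf as subsets of $X$. Let $Y_c$ be the interior of the union of the closures of those which meet $B(o,n)$. It is connected. Let $A_c$ be the union of $Y_c$ and the bounded components of $X\setminus Y_c$. Then $A_c$ is a simply connected open polyhedral subset of the plane, hence contractible. Each slice is contained in $A_c$ or disjoint from it.

The sets $A_c$ are locally constant in $c$, so they all lie in some ball $B(o,r)$. Apply Lemma \ref{large} with this $r$, and subdivide so that $A_c$ and the old slices inside each new $P_j$ do not depend on $c\in C_j$. Now apply Lemma \ref{doors} to $A_c$ and the old slices in $P_j\setminus A_c$. The resulting slices are contractible, contain $B(o,n)$, and together contain all the old slices. So the wall sets decrease again.
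\end{pf}

\subsection{Branching along the whole singular locus}

Suppose that $\Sigma$ has no isolated point, as is the case when $M$ is minimal and $\mg$ is not compact. After the subdivision in Proposition \ref{quotient}, split each $C_j$ into two nonempty clopen halves. Keep the identifications (\ref{gen}) for $w\in\partial W_j$. For $w\in W_j$, keep them only when $c$ and $c'$ lie in the same half.

The proof of Proposition \ref{quotient} goes through once the labels record the half. The only change in the local models is that two cells whose labels differ only by the half are glued along their boundary. Each region is now replaced by two copies with the same boundary, so $q_a$ is injective near no singular point. The proof of Theorem \ref{main} uses only the conclusions of Proposition \ref{quotient}, and is unchanged. This applies to either of the two singular loci of Theorem \ref{nested}.

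\begin{thebibliography}{99}

\bibitem{ALM} F. Alcalde Cuesta, \'A. Lozano Rojo and M. Macho Stadler, {\it Transversely Cantor laminations as inverse limits}, Proc. Amer. Math. Soc. 139 (2011), 2615--2630.

\bibitem{AP} J. E. Anderson and I. F. Putnam, {\it Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BBG} J. Bellissard, R. Benedetti and J.-M. Gambaudo, {\it Spaces of tilings, finite telescopic approximations and gap-labeling}, Comm. Math. Phys. 261 (2006), 1--41.

\bibitem{BG} R. Benedetti and J.-M. Gambaudo, {\it On the dynamics of $\mg$-solenoids. Applications to Delone sets}, Ergodic Theory Dynam. Systems 23 (2003), 673--691. Our numbering and comments refer to the arXiv version of August 2002.

\bibitem{BM} E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

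\bibitem{CHL} A. Clark, S. Hurder and O. Lukina, {\it Shape of matchbox manifolds}, arXiv:1308.3535.

\bibitem{Fo} A. Forrest, {\it A Bratteli diagram for commuting homeomorphisms of the Cantor set}, Internat. J. Math. 11 (2000), 177--200.

\bibitem{Ha} K. Hansen, {\it Simple tilings of Riemannian homogeneous spaces}, arXiv:2402.10194.

\bibitem{Hi} H. Hironaka, {\it Triangulations of algebraic sets}, Proc. Sympos. Pure Math. 29 (1975), 165--185.

\bibitem{Ho} G. Hochschild, {\it The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{Kr} W. Krieger, {\it On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem{LR} \'A. Lozano Rojo, {\it Codimension zero laminations are inverse limits}, arXiv:1204.6439.

\bibitem{Sa} L. Sadun, {\it Tiling spaces are inverse limits}, J. Math. Phys. 44 (2003), 5410--5414.

\bibitem{Wi} R. F. Williams, {\it Expanding attractors}, Publ. Math. IH\'ES 43 (1974), 169--203.

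\end{thebibliography}

\end{document}
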